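\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PT}[1]{\mathbf{#1}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{I}}
\DeclareMathOperator{\bal}{Bal}
\DeclareMathOperator{\supp}{supp}

\title[Riesz energy on the sphere: a short proof]{Minimal Riesz energy on the sphere in the field of a point charge: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauchart, Dragnev and Saff determined the measure of minimal Riesz $s$-energy on $\Sd$, $d-2<s<d$, in the field of a positive point charge outside the sphere. It is the signed equilibrium of a spherical cap, which is singled out by one scalar equation. We give a short proof of their theorem. The signed equilibrium of every cap is written as a superposition of one family of elementary measures, and the theorem is read off from the signs of an explicit function and of its derivative. The same argument covers $s=d-2$ and line charges, and it returns the known closed formulas.
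\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Potentials and external fields}
We work on the unit sphere $\Sd\subset\mathbb{R}^{d+1}$. Its area is $\omega_d$, its normalized surface measure is $\sigma$, and $\PT{p}=(\PT{0},1)$ is its North Pole. The altitudes (last coordinates) of points $\PT{x},\PT{z}\in\Sd$ are always called $u,\xi$. Unless stated otherwise,
\[
\max\{0,d-2\}<s<d,\qquad \alpha:=(d-s)/2\in(0,1).
\]
We write $\|\mu\|$ for the mass of a positive measure $\mu$. The Riesz potential and energy are
\[
U^\mu(\PT{z}):=\int\frac{\dd\mu(\PT{x})}{|\PT{x}-\PT{z}|^s},\qquad \En(\mu):=\int U^\mu\dd\mu .
\]
By symmetry, $U^\sigma$ has a constant value $W$ on $\Sd$.

A charge $q>0$ at $\PT{a}=R\PT{p}$, $R>1$, creates the external field
\[
Q(\PT{x}):=q\,|\PT{x}-\PT{a}|^{-s}.
\]
The \emph{extremal measure} $\mu_Q$ is the probability measure on $\Sd$ that minimizes
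\[
\En_Q(\mu):=\En(\mu)+2\int Q\dd\mu .
\]
Its existence and uniqueness will come out of the proof. The one theorem that we take from potential theory is the \emph{energy principle} \cite[Theorem~1.15]{L}: for positive measures $\mu,\nu$ on $\Sd$ of finite energy,
\begin{equation}\label{energy}
\En(\mu-\nu)\geq0,\quad\text{with equality only if }\mu=\nu .
\end{equation}

\subsection{Signed equilibria of spherical caps}
For $-1<t\leq1$ let $\Sigma_t:=\{\PT{x}\in\Sd:u\leq t\}$. Following \cite{BDS}, we use the balayage measures
\[
\nu_t:=\bal(\sigma,\Sigma_t),\qquad \epsilon_t:=\bal(\delta_{\PT{a}},\Sigma_t).
\]
These are the positive measures on $\Sigma_t$ such that
\begin{equation}\label{baldef}
U^{\nu_t}\leq W\quad\text{and}\quad qU^{\epsilon_t}\leq Q\quad\text{on }\Sd,\quad\text{with equality on }\Sigma_t .
\end{equation}
They are unique by \eqref{energy}, and we construct them in Section~\ref{sec:bal}. Put
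\begin{equation}\label{eta}
\Phi(t):=W\,\frac{1+q\|\epsilon_t\|}{\|\nu_t\|},\qquad
\eta_t:=\frac{\Phi(t)}{W}\,\nu_t-q\epsilon_t .
\end{equation}
Then $\eta_t$ has total charge one and $U^{\eta_t}+Q=\Phi(t)$ on $\Sigma_t$. It is called the \emph{signed equilibrium} of $\Sigma_t$. Finally, let
\[
g(t):=\frac{q\,(R+1)^{d-s}}{(R^2-2Rt+1)^{d/2}},\qquad -1\leq t\leq 1,
\]
and note that $g'>0$. Our purpose is to give a short proof of the main theorem of Brauchart, Dragnev and Saff.

\begin{thm}[{\cite[Theorem 1.14]{BDS}}]\label{main}
The function $\Phi$ attains its minimum over $(-1,1]$ at exactly one point $t_0$. The equation $\Phi(t)=g(t)$ has at most one solution in $(-1,1)$. If it has one, that solution is $t_0$, and otherwise $t_0=1$. Furthermore, $\eta_t\geq0$ if and only if $t\leq t_0$, and
\[
\mu_Q=\eta_{t_0},\qquad \supp\mu_Q=\Sigma_{t_0}.
\]
\end{thm}

The treatment in \cite{BDS} starts from the density of $\nu_t$ found in \cite{DS}, puts it in hypergeometric form, and obtains $\epsilon_t$ by a Kelvin transformation. The two norms are computed through an Appell integral. The extremal measure is then identified in two ways. One combines a convexity theorem for the support with the Mhaskar--Saff functional and a domination principle. The other evaluates $U^{\eta_t}$ off the cap through an Appell $F_3$ series and checks the Gauss variational inequalities.

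Later work on negative charges \cite{BDS2} and on problems in $\mathbb{R}^d$ \cite{DOSW,CDLO} also computes signed equilibria explicitly and then looks for the critical cap or ball. In the Newtonian case, Bilogliadov \cite{B} finds the density for more general rotationally invariant fields by solving an integral equation, once the support is known to be a cap.

\subsection{A superposition formula}
Like the second argument in \cite{BDS}, ours ends with the Gauss inequalities. However, it needs no closed form for the densities, norms or exterior potentials of $\nu_t$ and $\epsilon_t$. Let
\[
w(v):=\Bigl(\frac{1-v}{2}\Bigr)^{d/2},
\]
and for $-1<v<1$ define a positive measure $\rho_v$ on $\Sigma_v$ by
\begin{equation}\label{rho}
\dd\rho_v(\PT{x}):=\frac{A}{w(u)}\Bigl(\frac{1-v}{v-u}\Bigr)^{\alpha}\dd\sigma(\PT{x}),\qquad u<v .
\end{equation}
The constant $A=A(d,s)>0$ is fixed in Section~\ref{sec:caps}. There we also see that the mass $m(v):=\|\rho_v\|$ and the potential $U^{\rho_v}(\PT{z})$, $\PT{z}\neq\PT{p}$, are bounded nondecreasing functions of $v$.

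\begin{thm}\label{super}
Let $-1<t\leq1$ and $H_t(v):=w(v)\bigl(\Phi(t)-g(v)\bigr)$. Then
\begin{align}
\eta_t&=H_t(t)\,\rho_t-\int_{-1}^tH_t'(v)\,\rho_v\dd v,\label{S1}\\
1&=\int_{-1}^tH_t(v)\,m'(v)\dd v,\label{S2}\\
U^{\eta_t}(\PT{z})+Q(\PT{z})&=\Phi(t)-\int_t^1H_t(v)\dd_vU^{\rho_v}(\PT{z}),\qquad t<\xi<1 .\label{S3}
\end{align}
For $t=1$ the term $H_t(t)\rho_t$ is to be omitted. The last integral is a Stieltjes integral in $v$.
\end{thm}

Formula \eqref{S2} locates $t_0$, formula \eqref{S1} gives positivity, and \eqref{S3} gives the variational inequality off the cap.

\begin{rmk}
We have not seen Theorem~\ref{super} in the literature, but the idea of superposing the equilibrium measures of nested sets is old. It is the content of the formula of Buyarov and Rakhmanov \cite{BR} for logarithmic potentials on the line. In contact mechanics it is the superposition of flat punches, see Mossakovskii \cite{M} and J\"ager \cite{J}. The measure $\rho_v$ is a multiple of the balayage of $\delta_{\PT{p}}$ onto $\Sigma_v$, which is obtained in \cite{DS} by the stereographic projection used below. In terms of densities, \eqref{S1} is a transform of Abel type. Related one-sided fractional operators are used by Rubin \cite{Ru} to invert Riesz potentials on caps.
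\end{rmk}

\subsection{Closed formulas}
The explicit expressions of \cite[Theorem~1.12, Lemmas~4.1 and~4.2]{BDS} play no part in our proof of Theorem~\ref{main}, but they follow quickly from the superposition. Let
\[
G(\zeta):=\sum_{n=0}^\infty\frac{(d/2)_n}{(1-\alpha)_n}\,\zeta^n,\qquad
J(\zeta):=\frac{1}{\mathrm{B}(\alpha,s/2)}\int_0^\zeta y^{\alpha-1}(1-y)^{s/2-1}\dd y,
\]
where $(\cdot)_n$ is the rising factorial and $\mathrm{B}$ is the Beta function. Thus $G(\zeta)={}_2F_1(1,d/2;1-\alpha;\zeta)$.

\begin{cor}\label{closed}
For $-1<t\leq 1$ we have $\|\nu_t\|=W\int_{-1}^t\kappa\dd v$ and $q\|\epsilon_t\|=\int_{-1}^tg\kappa\dd v$, where
\begin{equation}\label{kappa}
\kappa(v):=w(v)m'(v)=\frac{2^{1-d}\,\Gamma(d)}{W\,\Gamma(s/2)\Gamma(d-s/2)}\,(1+v)^{s/2-1}(1-v)^{d-s/2-1}.
\end{equation}
If $t<1$ and $r^2:=R^2-2Rt+1$, then for $u<t$
\begin{equation}\label{density}
\begin{split}
\frac{\mathrm{d}\eta_t}{\mathrm{d}\sigma}(\PT{x})={}&\frac{\Gamma(d/2)}{W\,\Gamma(d-s/2)\Gamma(1-\alpha)}
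\Bigl(\frac{1-t}{1-u}\Bigr)^{d/2}\Bigl(\frac{1-t}{t-u}\Bigr)^{\alpha}\\
&\times\Bigl\{\Phi(t)\,G\Bigl(\frac{t-u}{1-u}\Bigr)-g(t)\,G\Bigl(\frac{(R-1)^2}{r^2}\,\frac{t-u}{1-u}\Bigr)\Bigr\},
\end{split}
\end{equation}
and for $\xi>t$
\begin{equation}\label{outside}
U^{\eta_t}(\PT{z})+Q(\PT{z})=\Phi(t)-\Phi(t)\,J\Bigl(\frac{\xi-t}{1+\xi}\Bigr)+Q(\PT{z})\,J\Bigl(\frac{(R+1)^2}{r^2}\,\frac{\xi-t}{1+\xi}\Bigr).
\end{equation}
\end{cor}

\subsection{The case $s=d-2$ and line charges}
These two situations have separate proofs in \cite[Theorems 1.16, 1.25 and 1.26]{BDS}. Our argument applies to both.

\begin{thm}\label{ext}
Let $d-2\leq s<d$ and $s>0$. Let $\lambda\neq0$ be a finite positive measure with compact support in $(1,\infty)$. Then Theorem~\ref{main} holds for
\[
Q(\PT{x})=\int\frac{\dd\lambda(R)}{|\PT{x}-R\PT{p}|^{s}},\qquad
g(t)=\int\frac{(R+1)^{d-s}\dd\lambda(R)}{(R^2-2Rt+1)^{d/2}},
\]
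with $q\epsilon_t$ replaced by $\int\bal(\delta_{R\PT{p}},\Sigma_t)\dd\lambda(R)$.
\end{thm}

Line charges touching the sphere and the logarithmic kernel, which also appear in \cite{BDS}, are not considered here.

The paper is arranged as follows. Section~\ref{sec:caps} obtains the measures $\rho_v$ from the equilibrium measure of a ball. Theorem~\ref{super} is proved in Section~\ref{sec:bal}, and the proof of Theorem~\ref{main} is completed in Section~\ref{sec:main}. Sections~\ref{sec:closed} and~\ref{sec:ext} are supplements that prove Corollary~\ref{closed} and Theorem~\ref{ext}.

\section{Balls and spherical caps}\label{sec:caps}

\subsection{The equilibrium measure of a ball}
Lightface letters $x,z$ denote points of $\mathbb{R}^d$, and a function $f\geq0$ on $\mathbb{R}^d$ is identified with the measure $f\dd x$. For $T>0$ let
\[
e_T(x):=c\,(T-|x|^2)^{-\alpha}\quad\text{if }|x|^2<T,\qquad c:=\frac{2}{\omega_{d-1}\mathrm{B}(\alpha,1-\alpha)},
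\]
and $e_T(x):=0$ otherwise. The next lemma is classical \cite{Ri}; see also \cite{CSW}. We include a proof, which uses the old device of integrating along the chords through $z$.

\begin{lem}\label{ball}
For every $z\in\mathbb{R}^d$, the potential $U^{e_T}(z)$ is a nondecreasing function of $T$, and it equals $1$ when $T\geq|z|^2$.
\end{lem}

\begin{proof}
By scaling, $U^{e_T}(z)=U^{e_1}(z/\sqrt T)$. Outside the unit ball, $U^{e_1}$ decreases along each ray from the origin, because the distance to every point of the ball increases. So it suffices to show that $U^{e_1}(z)=1$ for $|z|\leq1$.

Write $x=z+\theta/\tau$ with $\theta\in\mathbb{S}^{d-1}$ and $\tau>0$, and put
\[
y:=\tau^2(1-|x|^2)=(1-|z|^2)\,\tau^2-2(z\cdot\theta)\,\tau-1 .
\]
Since $\mathrm{d}x=\tau^{-d-1}\dd\tau\dd\theta$ and $s+2\alpha=d$,
\[
U^{e_1}(z)=c\int_{\mathbb{S}^{d-1}}\int_{\{\tau>0\,:\,y>0\}}y^{-\alpha}\,\frac{\mathrm{d}\tau}{\tau}\dd\theta .
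\]
Let $|z|<1$. For each $y>0$ the quadratic equation for $\tau$ has one positive root $\tau_\theta$, which increases with $y$. Its other root is $-\tau_{-\theta}$. Hence $\tau_\theta\tau_{-\theta}=(1+y)/(1-|z|^2)$, and so
\[
\frac{\mathrm{d}\tau_\theta}{\tau_\theta}+\frac{\mathrm{d}\tau_{-\theta}}{\tau_{-\theta}}=\frac{\mathrm{d}y}{1+y}.
\]
If $|z|=1$, only the directions with $z\cdot\theta<0$ contribute, and for these $\mathrm{d}\tau/\tau=\mathrm{d}y/(1+y)$. In both cases
\[
U^{e_1}(z)=\frac{c\,\omega_{d-1}}{2}\int_0^\infty\frac{y^{-\alpha}}{1+y}\dd y=1 .\qedhere
\]
\end{proof}

\subsection{Stereographic projection}
We identify $x\in\mathbb{R}^d$ with the point $\PT{x}=(2x,|x|^2-1)/(|x|^2+1)$ of $\Sd\setminus\{\PT{p}\}$, and likewise $z$ with $\PT{z}$. For any altitude $v<1$ write
\[
\hat v:=\frac{1+v}{1-v}.
\]
Then $|x|^2=\hat u$ and $|z|^2=\hat\xi$, so $\Sigma_v$ corresponds to the ball $|x|^2\leq\hat v$. Distances and areas transform by
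\begin{equation}\label{stereo}
|\PT{x}-\PT{z}|^2=\frac{4\,|x-z|^2}{(1+|x|^2)(1+|z|^2)},\qquad
\dd\sigma(\PT{x})=\frac{2^d}{\omega_d}\,\frac{\mathrm{d}x}{(1+|x|^2)^d}.
\end{equation}
The \emph{lift} of a measure $\mu$ on $\mathbb{R}^d$ is the measure $\mathrm{d}\mu^\sharp(\PT{x}):=2^s(1+|x|^2)^{-s/2}\dd\mu(x)$ on $\Sd$. By \eqref{stereo},
\begin{equation}\label{lift}
U^{\mu^\sharp}(\PT{z})=(1+\hat\xi)^{s/2}\,U^\mu(z).
\end{equation}

Since $\hat v-\hat u=(1+\hat u)(v-u)/(1-v)$, the lift of $e_{\hat v}$ is the measure \eqref{rho} with $A:=2^{s-d}c\,\omega_d$. That is, $\rho_v=e_{\hat v}^{\,\sharp}$. Lemma~\ref{ball} and \eqref{lift} show that, for $\PT{z}\neq\PT{p}$,
\begin{equation}\label{mono}
U^{\rho_v}(\PT{z})\ \text{is nondecreasing in $v$ and equals $(1+\hat\xi)^{s/2}$ for $v\geq\xi$.}
\end{equation}
Rescaling to the unit ball gives
\begin{equation}\label{mass}
m(v)=2^s\int\bigl(1/\hat v+|x|^2\bigr)^{-s/2}e_1(x)\dd x .
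\end{equation}
So $m$ is smooth on $(-1,1)$, with $m'>0$, $m(-1^+)=0$ and $m\leq2^sU^{e_1}(0)=2^s$.

\section{The balayage measures: Proof of Theorem \ref{super}}\label{sec:bal}

The key observation is that the constant $1$ and the field $Q$ are both positive mixtures of the potentials $U^{\rho_v}$. After stereographic projection, the second statement is a dilation of the first.

\begin{lem}\label{mix}
The functions $w$ and $wg$ are decreasing on $[-1,1]$, and for all $\PT{z}\in\Sd$
\[
1=-\int_{-1}^1w'(v)\,U^{\rho_v}(\PT{z})\dd v,\qquad
Q(\PT{z})=-\int_{-1}^1(wg)'(v)\,U^{\rho_v}(\PT{z})\dd v .
\]
\end{lem}

\begin{proof}
For $0<k\leq1$ let $w_k(v):=(1+k\hat v)^{-d/2}$. This function decreases from $1$ to $0$, and $w_1=w$. With $k_R:=(R-1)^2/(R+1)^2$ we have
\begin{equation}\label{dist}
R^2-2Rv+1=(R+1)^2\,\frac{1+k_R\hat v}{1+\hat v},
\end{equation}
and therefore
\begin{equation}\label{wg}
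wg=\frac{q}{(R+1)^s}\,w_{k_R},\qquad
Q(\PT{z})=\frac{q}{(R+1)^s}\Bigl(\frac{1+\hat\xi}{1+k_R\hat\xi}\Bigr)^{s/2}.
\end{equation}
By Tonelli's theorem, it remains to show that the measure $-\int_{-1}^1w_k'(v)\rho_v\dd v$ has potential $\bigl((1+\hat\xi)/(1+k\hat\xi)\bigr)^{s/2}$. This measure is the lift of
\begin{equation}\label{fk}
f_k(x):=\frac{kd}{2}\int_0^\infty\frac{e_T(x)\dd T}{(1+kT)^{d/2+1}}=C\,k^\alpha\,(1+k|x|^2)^{s/2-d},
\end{equation}
where $C$ depends only on $d$ and $s$. To see the last equality, substitute $1+kT=(1+k|x|^2)(1+y)$, $y>0$.

By \eqref{stereo}, $f_1^\sharp$ is a multiple of $\sigma$, so its potential is constant on $\Sd$. The constant is $-\int_{-1}^1 w'\dd v=1$, because every $U^{\rho_v}$ equals $1$ at the South Pole. Thus $U^{f_1}(z)=(1+|z|^2)^{-s/2}$ by \eqref{lift}. Since $f_k(x)=k^\alpha f_1(\sqrt k\,x)$, it follows that
\begin{equation}\label{Ufk}
U^{f_k}(z)=U^{f_1}(\sqrt k\,z)=(1+k|z|^2)^{-s/2}.
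\end{equation}
Now \eqref{lift} gives the claim for $\PT{z}\neq\PT{p}$. It extends to $\PT{p}$ because $f_k^\sharp$ has a bounded density with respect to $\sigma$, and hence a continuous potential.
\end{proof}

To sweep these mixtures onto $\Sigma_t$, we replace each $\rho_v$ with $v>t$ by $\rho_t$.

\begin{proof}[Proof of Theorem \ref{super}]
For $h\in C^1[-1,1]$ define a measure on $\Sigma_t$ by
\begin{equation}\label{Lt}
L_th:=-\int_{-1}^1(wh)'(v)\,\rho_{\min\{v,t\}}\dd v=(wh)(t)\,\rho_t-\int_{-1}^t(wh)'(v)\,\rho_v\dd v .
\end{equation}
The term with $\rho_t$ is absent if $t=1$. By \eqref{mono}, $U^{\rho_{\min\{v,t\}}}\leq U^{\rho_v}$ on $\Sd$ (at $\PT{p}$ by continuity), with equality on $\Sigma_t$. So Lemma~\ref{mix} shows that the measures
\begin{equation}\label{bal}
\nu_t=W\,L_t1,\qquad q\epsilon_t=L_tg
\end{equation}
are positive and satisfy \eqref{baldef}. Hence $\eta_t=L_t(\Phi(t)-g)$, which is \eqref{S1}.

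Integration by parts gives the total charge
\begin{equation}\label{charge}
(L_th)(\Sd)=\int_{-1}^th\,w\,m'\dd v .
\end{equation}
Since $\eta_t$ has total charge one, \eqref{S2} follows. Finally, for $t<\xi<1$, Lemma~\ref{mix} and \eqref{Lt} give
\[
U^{\eta_t}(\PT{z})-\bigl(\Phi(t)-Q(\PT{z})\bigr)=\int_t^1H_t'(v)\bigl[U^{\rho_v}(\PT{z})-U^{\rho_t}(\PT{z})\bigr]\dd v .
\]
The bracket is bounded and monotone in $v$ and vanishes at $v=t$, while $H_t(1)=0$. Integration by parts yields \eqref{S3}.
\end{proof}

\section{The critical cap: Proof of Theorem \ref{main}}\label{sec:main}

We first recall why the Gauss variational inequalities are sufficient for minimality.

\begin{lem}\label{gauss}
Let $\mu$ be a probability measure on a compact set $K\subset\Sd$. Suppose that, for some constant $F$, we have $U^\mu+Q\geq F$ on $K$ with equality on $\supp\mu$. Then $\mu$ is the unique minimizer of $\En_Q$ among probability measures on $K$.
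\end{lem}

\begin{proof}
The energy of $\mu$ is at most $F$. If $\nu\neq\mu$ is a probability measure on $K$ of finite energy, then by \eqref{energy}
\[
\En_Q(\nu)-\En_Q(\mu)=\En(\nu-\mu)+2\int(U^\mu+Q-F)\dd\nu>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The minimum of $\Phi$.} The function $\kappa=wm'$ is positive and integrable on $(-1,1)$, and \eqref{S2} reads
\begin{equation}\label{level}
\int_{-1}^t\bigl(\Phi(t)-g(v)\bigr)\,\kappa(v)\dd v=1 .
\end{equation}
By the intermediate value theorem there is an $F>g(-1)$ with
\[
\int_{-1}^1\max\{F-g(v),0\}\,\kappa(v)\dd v=1 .
\]
Let $t_0:=\max\{v\in[-1,1]:g(v)\leq F\}$. Since $g$ is strictly increasing, $F-g$ is positive to the left of $t_0$ and negative to the right. Hence $\int_{-1}^t(F-g)\kappa\dd v\leq1$, with equality exactly when $t=t_0$. Comparison with \eqref{level} shows that $\Phi(t)\geq F$, with equality exactly when $t=t_0$.

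For $t<t_0$ we have $\Phi(t)>F>g(t)$. For $t>t_0$ we have
\[
\int_{-1}^t\bigl(g(t)-g(v)\bigr)\kappa(v)\dd v>\int_{-1}^{t_0}\bigl(F-g(v)\bigr)\kappa(v)\dd v=1,
\]
so $\Phi(t)<g(t)$ by \eqref{level}. Thus only $t_0$ can solve $\Phi(t)=g(t)$. It does so if $t_0<1$, because then $g(t_0)=F$.

\emph{Positivity for $t\leq t_0$.} Here $\Phi(t)\geq F\geq g(t)$. Hence $H_t(t)\geq0$, and
\[
H_t'=w'\,(\Phi(t)-g)-wg'<0\qquad\text{on }(-1,t).
\]
By \eqref{S1}, $\eta_t$ is a positive measure whose support is all of $\Sigma_t$.

\emph{The extremal measure.} We have $U^{\eta_{t_0}}+Q=F$ on $\Sigma_{t_0}$. If $t_0<1$, then $H_{t_0}=w\,(F-g)\leq0$ on $[t_0,1]$, so \eqref{S3} gives $U^{\eta_{t_0}}+Q\geq F$ off the cap (at $\PT{p}$ by continuity). By Lemma~\ref{gauss}, $\mu_Q=\eta_{t_0}$.

\emph{Failure of positivity for $t>t_0$.} If $\eta_t$ were positive, Lemma~\ref{gauss} would make it the unique minimizer of $\En_Q$ on $\Sigma_t$. The global minimizer $\eta_{t_0}$ is carried by $\Sigma_t$, so we would have $\eta_t=\eta_{t_0}$. Comparing weighted potentials on $\Sigma_{t_0}$ would give $\Phi(t)=F$, which is false.
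\end{proof}

\section{Norms, densities and potentials: Proof of Corollary \ref{closed}}\label{sec:closed}

\subsection{The norms}
The two integrals for the norms are \eqref{bal} and \eqref{charge}, so we only have to compute $\kappa$. Let $b:=1/\hat v$, and let $\propto$ denote equality up to a positive factor depending only on $d$ and $s$. Differentiate \eqref{mass}, put $y=|x|^2$, and then substitute $\tilde y=(1+b)y/(b+y)$. This gives
\[
-\frac{\mathrm{d}m}{\mathrm{d}b}\propto\int_0^1\frac{y^{d/2-1}(1-y)^{-\alpha}}{(b+y)^{s/2+1}}\dd y\propto b^{\alpha-1}(1+b)^{-d/2}.
\]
Hence $m'(v)\propto(1+v)^{s/2-1}(1-v)^{\alpha-1}$. This proves \eqref{kappa} up to a constant, which is fixed by $W\int_{-1}^1\kappa\dd v=\|\nu_1\|=\|\sigma\|=1$.

\subsection{The density}
Let $|x|^2=\hat u<\hat t$, and substitute $\hat v=\hat t-y\,(\hat t-\hat u)$, $0\leq y<1$. Then
\[
e_{\hat v}(x)=\frac{e_{\hat t}(x)}{(1-y)^{\alpha}},\qquad
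w_k(v)=\frac{w_k(t)}{(1-\zeta_ky)^{d/2}},\qquad
\zeta_k:=\frac{k(1+\hat t)}{1+k\hat t}\,\frac{t-u}{1-u}<1 .
\]
Expand $w_k(v)$ in powers of $y$ and use $\int_0^1ny^{n-1}(1-y)^{-\alpha}\dd y=n!/(1-\alpha)_n$ for $n\geq1$. We obtain
\[
w_k(t)\,e_{\hat t}(x)-\int_u^tw_k'(v)\,e_{\hat v}(x)\dd v=G(\zeta_k)\,w_k(t)\,e_{\hat t}(x).
\]
By \eqref{S1} and \eqref{wg}, therefore,
\[
\dd\eta_t=\bigl\{\Phi(t)\,G(\zeta_1)-g(t)\,G(\zeta_{k_R})\bigr\}\,w(t)\dd\rho_t .
\]
In view of \eqref{rho} and \eqref{dist}, this is \eqref{density} with $A$ as the leading constant. To evaluate $A$, compare the densities in $\sigma/W=f_1^\sharp$ at the South Pole:
\[
\frac1W=\frac{Ad}{2}\int_0^\infty\frac{T^{-\alpha}\dd T}{(1+T)^{d/2+1}}=A\,\frac{\Gamma(1-\alpha)\Gamma(d-s/2)}{\Gamma(d/2)} .
\]

\subsection{The potential off the cap}
Let $P(y)$ be the value of $U^{e_y}$ at a unit vector of $\mathbb{R}^d$. Since $P(0^+)=0$, Lemma~\ref{ball} shows that $\mathrm{d}P$ is a probability measure on $[0,1]$. After an integration by parts, \eqref{Ufk} with $|z|=1$ becomes
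\[
\int(1+ky)^{-d/2}\dd P(y)=(1+k)^{-s/2},\qquad 0<k<1 .
\]
Comparing powers of $k$, we find that $\mathrm{d}P$ has the moments $(s/2)_n/(d/2)_n$. A measure on $[0,1]$ is determined by its moments, so
\[
\mathrm{d}P(y)=y^{s/2-1}(1-y)^{\alpha-1}\dd y\big/\mathrm{B}(\alpha,s/2).
\]
For $t<\xi<1$ we have $U^{\rho_v}(\PT{z})=(1+\hat\xi)^{s/2}P(y)$ with $y=\hat v/\hat\xi$. The substitution $\tilde y=(1-y)/(1+k\hat\xi y)$ now gives
\[
\int_t^1w_k(v)\dd_vU^{\rho_v}(\PT{z})=\Bigl(\frac{1+\hat\xi}{1+k\hat\xi}\Bigr)^{s/2}J\Bigl(\frac{1+\hat t}{1+k\hat t}\,\frac{\xi-t}{1+\xi}\Bigr).
\]
Insert this into \eqref{S3} for $k=1$ and $k=k_R$, and use \eqref{dist} and \eqref{wg}. The result is \eqref{outside}, which extends to $\xi=1$ by continuity. \qed

\section{The case $s=d-2$ and line charges: Proof of Theorem \ref{ext}}\label{sec:ext}

Let $s=d-2>0$, so that $\alpha=1$. Take for $e_T$ the uniform measure of mass $T^{s/2}$ on the sphere $|x|^2=T$ in $\mathbb{R}^d$, and again put $\rho_v:=e_{\hat v}^{\,\sharp}$. By Newton's shell theorem, $U^{e_T}(z)=\min\{1,(T/|z|^2)^{s/2}\}$, so Lemma~\ref{ball} and \eqref{mono} hold. The mass $m(v)=(2+2v)^{s/2}$ has the properties listed after \eqref{mass}. In polar coordinates, the mixture in \eqref{fk} is seen to have the density
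\[
\frac{d}{\omega_{d-1}}\,k\,(1+k|x|^2)^{-d/2-1},
\]
which is the right-hand side of \eqref{fk} with $\alpha=1$. Also, the supports of the $\rho_v$ with $v<t$ have a dense union in $\Sigma_t$. Sections~\ref{sec:bal} and~\ref{sec:main} use nothing else about the measures $\rho_v$, so they apply unchanged.

As for the field, the proofs of Theorems~\ref{super} and~\ref{main} use only Lemma~\ref{mix}, the continuity and positivity of $Q$, and the fact that $g\in C^1[-1,1]$ with $g'>0$. These properties are preserved when we take $q=1$ and integrate with respect to $\mathrm{d}\lambda(R)$. \qed

\begin{rmk}
For $s=d-2$ the term $H_t(t)\rho_t$ in \eqref{S1} is a uniform charge on the boundary of $\Sigma_t$, of total size $\frac{1-t}{2}(1-t^2)^{d/2-1}\bigl(\Phi(t)-g(t)\bigr)$. This is the boundary charge found in \cite[Theorem~1.16]{BDS}.
\end{rmk}

\end{document}
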